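\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[left=3cm,top=2.5cm,right=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{obs}[theorem]{Observation}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\begin{center}
\large\bfseries Angle sums and acute triangulations of $\R^4$
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Kopczy\'nski, Pak and Przytycki proved that $\R^4$ has no
triangulation whose dihedral angles are acute and bounded away from
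$\pi/2$. We give a short elementary proof, based on the angle sum of a
single $4$--simplex and a cutoff function. The proof also covers acute
triangulations of bounded geometry, and gives an explicit local bound.
The same count of angles rules out acute triangulations of the
$n$--cube for $n\ge4$ and of $\R^n$ for $n\ge5$.
\end{abstract}

\section{Introduction}

Triangulations with acute angles are a classical topic in dissection
geometry, and they are valued as meshes in numerical analysis; see the
survey~\cite{BKKS}. A triangulation is called \emph{acute} if every
dihedral angle of every top-dimensional simplex is less than $\pi/2$.
Whether such triangulations exist depends strongly on the dimension.

They exist for all polygons, by a theorem of Burago and
Zalgaller~\cite{BZ}. In dimension three, Eppstein, Sullivan and
\"Ung\"or~\cite{ESU} found them for the whole space, and the cube was
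settled independently in~\cite{VHZG} and~\cite{KPP}. They do not exist
for $\R^n$ with $n\ge5$, see K\v{r}\'{\i}\v{z}ek~\cite{Kri}
and~\cite{KPP}. In the borderline dimension four, the main result is
due to Kopczy\'nski, Pak and Przytycki. As in their paper, a
triangulation has \emph{bounded geometry} if the ratio of the longest
to the shortest edge of a simplex is bounded over all its simplices.

\begin{intro}[Corollary~\ref{main}; {\cite[Theorem 5.1 and Corollary 5.2]{KPP}}]
\label{A}
The space $\R^4$ has no acute triangulation of bounded geometry. Nor
does it have, for any $\varepsilon>0$, a triangulation with all
dihedral angles less than $\frac\pi2-\varepsilon$.
\end{intro}

The original proof, the only one we know of, has two halves. The first
derives a linear isoperimetric inequality for the $1$--skeleton from
the Dehn--Sommerville equations for homology manifolds with boundary,
a homological bound on the Euler characteristic, and a construction of
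tubular neighborhoods. The second shows by extremal length that the
$1$--skeleton is $4$--parabolic, and invokes a criterion of Benjamini
and Curien~\cite{BC} to get a contradiction.

The purpose of this note is to prove Theorem~\ref{A} using only linear
algebra and H\"older's inequality. The idea is that the dihedral
angles of any $4$--simplex average \emph{more} than $2\pi/5$, while in
an acute triangulation the angles around any triangle average \emph{at
most} $2\pi/5$. To compare the two averages over an infinite
triangulation, whose simplices may have very different sizes, we
weight the angles by the fourth power of a linear cutoff function.

What comes out is a local statement. Let $B_R$ be the closed ball of
radius $R$ about the origin. Call a $4$--simplex $\sigma$
\emph{$\kappa$--fat}, where $\kappa>0$, if
$\vol\sigma\ge\kappa\vol B_{\diam\sigma}$.

\begin{intro}[Theorem~\ref{local}]
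\label{B}
If an acute triangulation with $\kappa$--fat $4$--simplices covers
$B_R\subset\R^4$, then at most $2^{12}\kappa^{-5}$ of these simplices
meet $B_{R/2}$.
\end{intro}

Theorem~\ref{A} follows by letting $R\to\infty$. We also recover the
other two nonexistence theorems for acute triangulations
in~\cite{KPP}.

\begin{intro}[Corollary~\ref{cube} and Theorem~\ref{high}; {\cite[Corollaries 4.3 and 4.5]{KPP}}]
\label{C}
Neither the $4$--cube nor, periodically, the space $\R^4$ can be
triangulated acutely. For $n\ge5$, every interior vertex of a
triangulation in $\R^n$ is adjacent to a dihedral angle of at least
$\pi/2$.
\end{intro}

Section~\ref{angles} computes the angle sum, and Section~\ref{shapes}
checks that both hypotheses of Theorem~\ref{A} force fatness. The main
argument is in Section~\ref{four}, and Section~\ref{higher} treats
$n\ge5$. No outside results are needed for the proofs; the sources of
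the ideas are given in Section~\ref{final}. We do not revisit the
three-dimensional constructions of~\cite{KPP}.

\medskip\noindent\textbf{Convention.} A triangulation in $\R^n$ is a
locally finite simplicial complex of Euclidean $n$--simplices and
their faces, whose union is $\R^n$ or a polyhedron. A simplex is
\emph{interior} if it is not contained in the boundary of this union.
Statements in~\cite{KPP} are numbered as in the arXiv version.

\section{Angle sums in dimension $4$}
\label{angles}

Let $\sigma\subset\R^n$ be an $n$--simplex. For a face $F$ of $\sigma$,
let $\alpha(F,\sigma)$ be the probability that a uniformly random unit
vector $u$, placed at a relative interior point of $F$, points
into~$\sigma$. If $F$ has codimension two, this is the dihedral angle
at $F$ divided by $2\pi$. The following notion is from~\cite{KPP}.

\begin{defin}
A triangulation in $\R^n$ is \emph{rich} if each interior
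$(n-2)$--simplex is a face of five or more $n$--simplices.
\end{defin}

The angles $\alpha(t,\sigma)$ around an interior $(n-2)$--simplex $t$
add up to $1$, and acute angles have $\alpha<\frac14$. This gives:

\begin{obs}
\label{rich}
Acute triangulations are rich. In a rich triangulation, each interior
$(n-2)$--simplex $t$ satisfies
$\sum_{\sigma\supset t}\bigl(\alpha(t,\sigma)-\frac15\bigr)\le0$.
\end{obs}

Let $\lambda_0,\dots,\lambda_n$ be the barycentric coordinates of
$\sigma$ and put $g_i=\nabla\lambda_i$, so that $\sum g_i=0$. At the
face $F=\{x\in\sigma:\lambda_i(x)=0\text{ for }i\in I\}$, the vector $u$
points into $\sigma$ exactly when $\langle g_i,u\rangle\ge0$ for all
$i\in I$. These products are almost surely nonzero, and $-u$ has the
same distribution as $u$. Hence, for $I\ne\emptyset$,
\begin{equation}
\label{signs}
2\alpha(F,\sigma)=\mathbb P\bigl(\text{the numbers }
\langle g_i,u\rangle,\ i\in I,\text{ all have the same sign}\bigr).
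\end{equation}

\begin{lemma}
\label{sum}
Let $\sigma$ be a $4$--simplex, let $t$ run over its ten triangles and
$v$ over its five vertices. Then
$\sum_t\alpha(t,\sigma)=2+2\sum_v\alpha(v,\sigma)$. If $\sigma$ is
$\kappa$--fat, then
$$\sum_t\Bigl(\alpha(t,\sigma)-\frac15\Bigr)\ge10\kappa.$$
\end{lemma}

\begin{proof}
The five numbers $\langle g_i,u\rangle$ add up to zero, so their signs
split as $3+2$ or as $4+1$. In the first case four pairs agree in sign
and no quadruple does. In the second case six pairs and one quadruple
agree. In both cases
$$\#\{\text{agreeing pairs}\}=4+2\,\#\{\text{agreeing quadruples}\}.$$
Pairs correspond to triangles and quadruples to vertices. Taking
expectations and using~\eqref{signs} gives the identity.

The simplex $\sigma$ lies in the intersection of its tangent cone at
$v$ with the ball of radius $\diam\sigma$ about $v$. This intersection
has volume $\alpha(v,\sigma)\vol B_{\diam\sigma}$. So fatness gives
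$\alpha(v,\sigma)\ge\kappa$ for each $v$, and the inequality follows.
\end{proof}

\section{Shapes of acute simplices}
\label{shapes}

A bound on the ratio of edge lengths does not keep a general simplex
from being nearly flat. For acute simplices it does.

\begin{lemma}
\label{fat}
Let $\sigma$ be an acute $4$--simplex of diameter $D$. Suppose that
either
\begin{enumerate}
\item[(i)] all its edges have length at least $D/K$, or
\item[(ii)] all its dihedral angles are at most $\frac\pi2-\varepsilon$,
where $\varepsilon>0$.
\end{enumerate}
Then $\sigma$ is $\kappa$--fat, with $\kappa>0$ depending only on $K$
or on $\varepsilon$, respectively.
\end{lemma}

\begin{proof}
Let $v_i$ be the vertices, $h_i=1/|g_i|$ the altitudes, and
$h=\min h_i$. Each $v_k$ is at distance at least $h$ from the affine
span of $v_0,\dots,v_{k-1}$, so $\vol\sigma\ge h^4/24$. It therefore
suffices to bound $h/D$ from below.

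For $i\ne j$, let $\theta_{ij}$ be the dihedral angle between the
facets opposite $v_i$ and $v_j$, and put
$c_{ij}=-\langle g_i,g_j\rangle=\cos\theta_{ij}/(h_ih_j)>0$. We have
\begin{equation}
\label{cond}
\sum_{j\ne i}c_{ij}=\frac1{h_i^2}\quad\text{for each }i,
\qquad\qquad\sum_{i<j}c_{ij}\,|v_i-v_j|^2=4.
\end{equation}
The first identity follows from $\sum g_j=0$. For the second, note
that $x\mapsto\sum_i\langle g_i,x\rangle v_i$ is the identity map of
$\R^4$, being the linear part of $x\mapsto\sum_i\lambda_i(x)v_i$.
Expanding the squares, applying this map to $g_j$, and then taking its
trace, we get
$$\sum_{i<j}c_{ij}|v_i-v_j|^2
=\sum_{i,j}\langle g_i,g_j\rangle\langle v_i,v_j\rangle
=\sum_j\langle g_j,v_j\rangle=4.$$

In case (i), the identities~\eqref{cond} give $h_i^{-2}(D/K)^2\le4$ for
each $i$, so $h\ge D/(2K)$.

In case (ii), put $s=\sin\varepsilon$, so that $c_{ij}\ge s/(h_ih_j)$.
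The first identity gives $h_j\ge sh_i$ for all $i\ne j$. Hence all
altitudes are at most $h/s$, and $c_{ij}\ge s^3/h^2$. Keeping only the
longest edge in the second identity, we get $h\ge s^{3/2}D/2$.
\end{proof}

\section{Rich triangulations in $\R^4$}
\label{four}

From here on, acuteness enters only through richness and fatness.

\begin{theorem}[Theorem~\ref{B}]
\label{local}
Suppose that a rich triangulation in $\R^4$ covers $B_R$ and that its
$4$--simplices are $\kappa$--fat. Then at most $2^{12}\kappa^{-5}$ of
them meet $B_{R/2}$.
\end{theorem}

We first draw the consequences.

\begin{cor}[Theorem~\ref{A}]
\label{main}
No acute triangulation of $\R^4$ has bounded geometry, or has its
dihedral angles bounded away from $\pi/2$.
\end{cor}

\begin{proof}
Such a triangulation is rich, and by Lemma~\ref{fat} its
$4$--simplices are $\kappa$--fat for a common $\kappa$. The bound in
Theorem~\ref{local} does not depend on $R$, so there are only finitely
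many simplices. They cannot cover $\R^4$.
\end{proof}

\begin{cor}[part of Theorem~\ref{C}]
\label{cube}
No acute triangulation of $\R^4$ is invariant under a cocompact group
of translations. The $4$--cube has no acute triangulation.
\end{cor}

\begin{proof}
An invariant triangulation has finitely many simplices up to
translation, so it has bounded geometry and Corollary~\ref{main}
applies. Repeated reflection in the facets extends an acute
triangulation of $[0,1]^4$ to a $(2\mathbb Z)^4$--invariant one
of~$\R^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
Let $\varphi(x)=\max\{0,\,1-|x|/R\}$. Below, $t$ denotes a triangle and
$\sigma$ a $4$--simplex of the triangulation. Put
$$m_t=\max_t\varphi,\qquad m_\sigma=\max_\sigma\varphi,\qquad
\delta_\sigma=\max_\sigma\varphi-\min_\sigma\varphi.$$
By local finiteness, only finitely many of these numbers are nonzero.

\medskip\noindent\textbf{Step 1: counting angles.}
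A triangle with $m_t>0$ meets the interior of $B_R$, so it is interior.
Multiply the inequality of Observation~\ref{rich} by $m_t^4$, sum
over~$t$, and group the terms by $\sigma$:
\begin{equation}
\label{weighted}
\sum_\sigma\ \sum_{t\subset\sigma}
m_t^4\Bigl(\alpha(t,\sigma)-\frac15\Bigr)\le0.
\end{equation}
For $t\subset\sigma$ we have $0\le m_\sigma-m_t\le\delta_\sigma$, and
hence $0\le m_\sigma^4-m_t^4\le4m_\sigma^3\delta_\sigma$. Since
$\alpha(t,\sigma)<\frac12$, replacing $m_t$ by $m_\sigma$ increases each
of the ten terms of the inner sum by at most $2m_\sigma^3\delta_\sigma$.
By Lemma~\ref{sum}, the inner sum is therefore at least
$10\kappa m_\sigma^4-20m_\sigma^3\delta_\sigma$. Thus
\begin{equation}
\label{step1}
\kappa\sum_\sigma m_\sigma^4\le2\sum_\sigma m_\sigma^3\delta_\sigma.
\end{equation}

\medskip\noindent\textbf{Step 2: counting volume.}
The function $\varphi$ is $\frac1R$--Lipschitz with values in $[0,1]$,
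so $R\delta_\sigma\le\min\{\diam\sigma,R\}$. If $\delta_\sigma>0$, choose
a point of $\sigma\cap B_R$ and shrink $\sigma$ toward it by a homothety
until the diameter is $R\delta_\sigma$. The resulting simplex lies in
$\sigma\cap B_{2R}$. It is still $\kappa$--fat, so its volume is at
least $\kappa\delta_\sigma^4\vol B_R$. The shrunken simplices have
disjoint interiors, and $\vol B_{2R}=16\vol B_R$. Thus
\begin{equation}
\label{step2}
\kappa\sum_\sigma\delta_\sigma^4\le16.
\end{equation}

\medskip\noindent\textbf{Conclusion.}
Put $S=\sum_\sigma m_\sigma^4$. By \eqref{step1}, H\"older's inequality
and \eqref{step2},
$$\kappa S\le2\,S^{3/4}\Bigl(\sum_\sigma\delta_\sigma^4\Bigr)^{1/4}
\le4\,\kappa^{-1/4}S^{3/4},$$
so $S\le2^8\kappa^{-5}$. Each $\sigma$ that meets $B_{R/2}$ has
$m_\sigma\ge\frac12$ and contributes at least $2^{-4}$ to $S$. Hence
there are at most $2^{12}\kappa^{-5}$ such simplices.
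\end{proof}

\section{Higher dimensions}
\label{higher}

For $n\ge5$ the count can be done at a single vertex, without weights.

\begin{theorem}[part of Theorem~\ref{C}]
\label{high}
Let $v$ be an interior vertex of a triangulation in $\R^n$, where
$n\ge5$. Then some $(n-2)$--simplex containing $v$ is a face of at most
four $n$--simplices, and so carries a dihedral angle of at least
$\pi/2$.
\end{theorem}

\begin{proof}
Among any five signs, at least four of the ten pairs agree. Averaging
over five-element subsets, among any $n$ signs at least $\frac25$ of the
pairs agree. Let $\sigma$ be an $n$--simplex containing $v$, and apply
this to the signs of $\langle g_i,u\rangle$ for the $n$ facets of
$\sigma$ through~$v$. With probability $2\alpha(v,\sigma)>0$ all the
pairs agree. So, by~\eqref{signs},
$$\sum_{t:\ v\in t\subset\sigma}\Bigl(\alpha(t,\sigma)-\frac15\Bigr)>0,$$
where $t$ runs over $(n-2)$--simplices. Summing over $\sigma$ gives
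$\sum_{t\ni v}\bigl(1-\frac15d_t\bigr)>0$, where $d_t$ is the number of
$n$--simplices containing $t$. Hence some $d_t$ is at most $4$.
\end{proof}

In particular $\R^n$ has no acute triangulation for $n\ge5$. By
reflection, neither does the $n$--cube.

\section{Final remarks and open problems}
\label{final}

\subsection{}
The identity in Lemma~\ref{sum} is classical. It follows from the
relations of Gram and Perles, for which see~\cite[Chapter 1]{Cam}.
Bounds on the dihedral angle sum of a simplex go back to
Gaddum~\cite{Gad}. Computing angle sums from a random direction is the
method of Perles and Shephard~\cite{PS}, Welzl~\cite{Wel}, and Feldman
and Klain~\cite{FK}. The identities~\eqref{cond} belong to Fiedler's
description of simplices by weighted graphs~\cite{Fie}; the second is
Foster's theorem on electrical networks. For a relative of
Theorem~\ref{high} on convex polytopes, see Kalai~\cite{Kal}.

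\subsection{}
The strategy of playing richness against the scale invariance of
$4$--dimensional energy comes from~\cite{KPP}, where the parabolicity
argument is credited to Bourdon. The reflection argument for the cube
is also taken from there. Step~2 is a volume estimate of the kind used
for circle and sphere packings in~\cite{HS,BC}. Taking a power of a
cutoff and absorbing by H\"older's inequality is the usual way to prove
a Caccioppoli inequality~\cite{HKM}.

What we add is the use of Lemma~\ref{sum} in place of the combinatorial
inequality \cite[Theorem 4.1]{KPP} for rich homology $4$--manifolds,
which we neither need nor reprove. That inequality concerns a whole
subcomplex, so one must build a manifold and control its topology.
Lemma~\ref{sum} holds in each simplex separately, so it can be summed
with arbitrary weights.

\subsection{}
The proof tolerates finitely many failures of richness. If only $N$
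triangles lie in fewer than five $4$--simplices,
then~\eqref{weighted} holds with $N$ on the right. This gives
$10\kappa S\le N+40\kappa^{-1/4}S^{3/4}$, which still bounds $S$
independently of $R$. Hence every triangulation of $\R^4$ into
$\kappa$--fat simplices, acute or not, has infinitely many triangles
lying in at most four $4$--simplices.

Theorem~\ref{local} also applies to bounded domains. For fixed
$\kappa$, a polytope in $\R^4$ cannot have acute $\kappa$--fat
triangulations of arbitrarily small mesh, since a fixed ball inside it
must be covered by a bounded number of simplices.

\subsection{}
K\v{r}\'{\i}\v{z}ek~\cite{Kri} conjectured that $\R^4$ has no acute
triangulation at all, while the authors of~\cite{KPP} conjectured that
it has one. As far as we know the question is open. Our argument uses
fatness in both steps and does not decide it.

\end{document}
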